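# Deciding union-splittings by one validity test in K

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi proved that it is decidable whether a modal logic $\mathsf K+\varphi$ is a union-splitting in the lattice of normal modal logics. We give a one-page proof from the definitions. We write down a formula that is a theorem of $\mathsf K$ exactly when $\mathsf K+\varphi$ is a union-splitting. The only results assumed are the decidability of $\mathsf K$ and its soundness and completeness for finite trees.

## 1. Introduction

A *logic* is a normal modal logic with one box, and $\mathsf K+\Gamma$ is the least logic containing $\Gamma$. A logic $S$ is a *splitting* if there is a logic $C$, its *partner*, such that

$$S\not\subseteq C,\qquad\text{and every logic } L \text{ satisfies } S\subseteq L \text{ or } L\subseteq C .$$

A *union-splitting* is a join of splittings. As in [T1], the empty join $\mathsf K$ is included.

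**Previous work.** Wolter and Zakharyaschev [WZ, Problem 2] asked whether it is decidable, given $\varphi$, if $\mathsf K+\varphi$ is a union-splitting. Takahashi proved that it is ([T1, Theorem 3.9], based on [T0, Chapter 5]). To my knowledge this is the only proof so far. It rests on two theorems of Blok [B]:

- The splittings are the logics axiomatized by the Jankov formula of a finite subdirectly irreducible modal algebra of finite height.
- Every union-splitting has the finite model property. Other proofs of this are in [BBI] and [T2].

From these, Takahashi derives a characterization of union-splittings by finite algebras. The algorithm then runs two unbounded searches in parallel, one for an axiomatization by Jankov formulas and one for a finite algebra violating the characterization.

**What is new.** Let $d$ be the modal depth of $\varphi$. We show that $\mathsf K+\varphi$ is a union-splitting if and only if it is axiomatized by $\Box^d\bot\to\varphi$, and that this amounts to the $\mathsf K$-validity of one explicit formula.

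The proof assumes neither of Blok's theorems and nothing from [T1]. It needs no algebras, subdirect irreducibility, duality, filtration or search through derivations. Its one model construction is to cut a tree at level $d$ and put loops on that level. It also gives a bound on the running time, which [T1] does not.

Sections 2 and 3 contain the whole proof. Section 4 is not needed for it. There the same arguments yield the decidability of being a splitting, Blok's finite model property theorem, and Takahashi's finite characterization.

**Credit for ideas.** Recognizing union-splittings by looking at the finite-height part of a structure is the idea of [T1]. Keeping that part of a countermodel intact while changing the rest is familiar from proofs of Blok's finite model property theorem (see, e.g., [T2]). Step 1 below is a form of the standard argument that only cycle-free frames split the lattice [B; CZ, §10.5]. The implication (c)⇒(a) adapts the characteristic-formula argument of Jankov [J] and Blok, using normal forms in the style of Fine [F] in place of diagrams of algebras.

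## 2. The test

We use the following textbook facts [BRV, CZ]. The logic $\mathsf K$ is decidable. Its theorems are true at all points of all Kripke models. Each non-theorem is false at the root of some finite tree model, where accessibility is the parent–child relation. The root of a tree has *level* $0$. We write $\Box^{\le d}\alpha$ for $\alpha\wedge\Box\alpha\wedge\dots\wedge\Box^d\alpha$.

Fix a formula $\varphi$ of modal depth $d$, with set of variables $P=\{p_1,\dots,p_k\}$. A *$P$-formula* is a formula whose variables lie in $P$. A *$P$-instance* of a formula is obtained by substituting $P$-formulas for all its variables.

One can compute a finite set $\Theta$ of $P$-formulas that contains, up to $\mathsf K$-equivalence, every $P$-formula of depth at most $d$. Indeed, let $\Theta_0$ consist of the full disjunctive normal forms over $P$, let $\Theta_{i+1}$ consist of those over $P\cup\{\Box\theta:\theta\in\Theta_i\}$, and take $\Theta=\Theta_d$. Put

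$$\varphi_n=(\Box^n\bot\to\varphi)\quad(n\ge0),\qquad\qquad \varphi^*=\bigwedge_{\theta_1,\dots,\theta_k\in\Theta}\varphi_d(\theta_1,\dots,\theta_k).$$

If $k=0$, then $\varphi^*$ is just $\varphi_d$.

**Theorem.** *The following are equivalent.*

- **(a)** *$\mathsf K+\varphi$ is a union-splitting.*
- **(b)** *$\Box^{\le d}\varphi^*\to\varphi$ is a theorem of $\mathsf K$.*
- **(c)** *$\mathsf K+\varphi=\mathsf K+\varphi_d$.*

*Since (b) is decidable, it is decidable whether $\mathsf K+\varphi$ is a union-splitting.*

## 3. Proof

We begin with two observations.

**Short points.** Call a point of a model *short* if it satisfies $\Box^d\bot$, that is, if no path with $d$ edges starts there. Successors of short points are short. Moreover:

> $(*)$ For each $P$-formula $\alpha$, some $\theta\in\Theta$ agrees with $\alpha$ at all short points of all models.

To see this, note that subformulas in the scope of $d$ boxes are never reached when $\alpha$ is evaluated at a short point. Replacing them by $\bot$ leaves a formula of depth at most $d$.

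**The logic of a model.** For a model $M$, let $\operatorname{Log}M$ be the set of formulas all of whose $P$-instances are true at every point of $M$. This set contains $\mathsf K$ and is closed under modus ponens, necessitation and substitution, so it is a logic. It contains no $P$-formula that is false somewhere in $M$.

### (a) ⇒ (b)

*Step 1. We show that $\varphi\in\mathsf K+\{\varphi_n:n\ge0\}$.*

By (a), it suffices to show that each splitting $S\subseteq\mathsf K+\varphi$ is contained in some $\mathsf K+\varphi_n$. Let $C$ be the partner of $S$. Since $S\not\subseteq C$, we have $\varphi\notin C$ and $S\ne\mathsf K$. So some member of $S$ is refuted on a finite tree, and this tree validates $\Box^n\bot$ for some $n$. Thus $S\not\subseteq\mathsf K+\Box^n\bot$, which forces $\Box^n\bot\in C$. As $\varphi\notin C$, modus ponens gives $\varphi_n\notin C$. This forces $S\subseteq\mathsf K+\varphi_n$.

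*Step 2. We cut a tree and add loops.*

Suppose that (b) fails. Then there is a finite tree model $M$ in which $\varphi$ is false at the root and $\varphi^*$ is true at all nodes of level at most $d$. Form $N$ from $M$ by **deleting all nodes of level greater than $d$ and adding a loop at each node of level $d$**.

A formula of depth $d$ evaluated at the root never inspects edges leaving level $d$. So $\varphi$ is still false at the root, and $\varphi\notin\operatorname{Log}N$. We show that every $\varphi_n$ belongs to $\operatorname{Log}N$, contradicting Step 1.

Let $x$ satisfy $\Box^n\bot$ in $N$, and let $\varphi(\alpha_1,\dots,\alpha_k)$ be a $P$-instance of $\varphi$. We must show that it is true at $x$. No loop is reachable from $x$, so the subtree of $M$ rooted at $x$ lies entirely in levels less than $d$. Hence this subtree is unchanged in $N$, and in both models $x$ is short and satisfies $\varphi^*$.

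Choose $\theta_i\in\Theta$ for $\alpha_i$ by $(*)$. Since $x$ satisfies $\Box^d\bot$ and $\varphi^*$, it satisfies $\varphi(\theta_1,\dots,\theta_k)$. All points of the subtree are short, so $\alpha_i$ and $\theta_i$ agree throughout it. Therefore $x$ satisfies $\varphi(\alpha_1,\dots,\alpha_k)$.

### (b) ⇒ (c)

The logic $\mathsf K+\varphi_d$ contains $\varphi^*$ by substitution, hence $\Box^{\le d}\varphi^*$ by necessitation, hence $\varphi$ by (b). Conversely, $\varphi\to\varphi_d$ is a tautology.

### (c) ⇒ (a)

For a short point $x$ of any model, let $M_x$ be the submodel generated by $x$, and put

$$\chi_x=\Box^d\bot\wedge\bigwedge\{\theta\in\Theta: \theta\text{ is true at }x\}.$$

By $(*)$,

$$\chi_x\to\alpha\in\mathsf K\quad\text{for every $P$-formula $\alpha$ true at $x$.}\tag{1}$$

We claim that $\mathsf K+\neg\chi_x$ is a splitting with partner $\operatorname{Log}M_x$. First, $\neg\chi_x$ is false at $x$, so it is not in $\operatorname{Log}M_x$. Next, let $L$ be a logic with $L\not\subseteq\operatorname{Log}M_x$. Then some $P$-formula $\alpha\in L$ is false at a point reachable from $x$, say in $j$ steps. So $\Box^j\alpha$ belongs to $L$ and is false at $x$. By (1), $\chi_x\to\neg\Box^j\alpha\in\mathsf K$, and hence $\neg\chi_x\in L$. This proves the claim.

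Now let $x$ range over all points, in all models, at which $\varphi_d$ is false. These points are short. Since $\Theta$ is finite, they give only finitely many formulas $\chi_x$, say $\chi_1,\dots,\chi_m$ with $m\ge 0$. By (1), each $\chi_i$ implies $\neg\varphi_d$. By construction, $\neg\varphi_d$ implies $\chi_1\vee\dots\vee\chi_m$. Therefore

$$\mathsf K+\varphi_d=\mathsf K+\{\neg\chi_1,\dots,\neg\chi_m\},\tag{2}$$

which is a join of splittings. By (c), so is $\mathsf K+\varphi$. ∎

## 4. Complements

**Examples** (compare [T1, Example 3.4]). For $\varphi=\Diamond\top$, the formula $\varphi^*=(\Box\bot\to\Diamond\top)$ is equivalent to $\varphi$. So (b) holds, and $\mathsf K+\Diamond\top$ is a union-splitting.

For $\varphi=\Box\Diamond\top$, we have $\varphi^*=(\Box^2\bot\to\Box\Diamond\top)$. Take a reflexive point that sees a dead end. Both points satisfy $\varphi^*$, and the first refutes $\varphi$. So (b) fails, and $\mathsf K+\Box\Diamond\top$ is not a union-splitting.

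**Running time.** We have $|\Theta_0|= 2^{2^k}$ and $|\Theta_{i+1}|= 2^{2^{k+|\Theta_i|}}$, and $\mathsf K$ is decidable in exponential time [BRV, Chapter 6]. So the test takes time bounded by a tower of exponentials of height $O(d+1)$ in the length of $\varphi$. The problem is thus primitive recursive, and elementary for each fixed modal depth.

The algorithm of [T1] also outputs a decomposition into splittings, and it is used there to decide whether a logic is a splitting [T1, Theorem 3.10]. Our proof gives both.

**Corollary 1.** *Given $\varphi$ such that $\mathsf K+\varphi$ is a union-splitting, one can compute axioms for finitely many splittings whose join is $\mathsf K+\varphi$. Given also $\psi$, one can decide whether $\varphi\in\mathsf K+\psi$. Moreover, for arbitrary $\varphi$ it is decidable whether $\mathsf K+\varphi$ is a splitting.*

*Proof.* For each $T\subseteq\Theta$, test whether

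$$\neg\varphi_d\wedge\bigwedge_{\theta\in T}\theta\wedge\bigwedge_{\theta\in\Theta\setminus T}\neg\theta$$

is satisfiable, and if so find a finite tree model satisfying it at the root. This computes the formulas $\chi_i$ of (2), together with finite models $M_i$ such that $\operatorname{Log}M_i$ is the partner of $\mathsf K+\neg\chi_i$.

Now $\varphi\in\mathsf K+\psi$ holds if and only if every $\neg\chi_i$ lies in $\mathsf K+\psi$, that is, if and only if $\psi\notin\operatorname{Log}M_i$ for every $i$. This is decidable: all points of $M_i$ are short, so by $(*)$ it suffices to check the instances of $\psi$ obtained by substituting members of $\Theta$.

For the last claim, first test whether $\mathsf K+\varphi$ is a union-splitting. If it is not, it is not a splitting. If it is, then it is a splitting exactly when $\varphi\in\mathsf K+\neg\chi_i$ for some $i$, which we can decide. Indeed, this condition gives $\mathsf K+\varphi=\mathsf K+\neg\chi_i$. Conversely, if $\mathsf K+\varphi$ has a partner $C$, then by (2) some $\neg\chi_i$ lies outside $C$, and so $\mathsf K+\varphi\subseteq\mathsf K+\neg\chi_i$. ∎

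The arguments also apply to logics that are not finitely axiomatizable. For a logic $L$, put

$$L^\circ=\mathsf K+\{\Box^n\bot\to\psi:\ \psi\in L,\ n\ge0\}\ \subseteq\ L .$$

**Corollary 2.** *Let $L$ be any logic.*

1. *$L$ is a union-splitting if and only if $L=L^\circ$.*
2. *(Blok) $L^\circ$ has the finite model property. Hence so does every union-splitting.*
3. *(Takahashi) $L$ is a union-splitting if and only if $L$ is valid in every finite frame all of whose cycle-free rooted generated subframes validate $L$.*

Item 3 is the equivalence (1)⇔(4) of [T1, Theorem 3.3], stated for frames.

*Proof.* 1. Let $S\subseteq L$ be a splitting with partner $C$. Step 1, applied to any $\psi\in S\setminus C$ in place of $\varphi$, shows that $S\subseteq L^\circ$. So $L=L^\circ$ if $L$ is a union-splitting. Conversely, the proof of (2) never used that $d$ is the depth of $\varphi$. So every logic $\mathsf K+(\Box^n\bot\to\psi)$ is a union-splitting, and therefore so is $L^\circ$.

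2. Let $\varphi\notin L^\circ$, and take $P$, $d$, $\Theta$ as in Section 2. Let $\lambda$ be the conjunction of those formulas $\Box^d\bot\to\theta$, with $\theta\in\Theta$, that belong to $L^\circ$. Then $\Box^{\le d}\lambda\to\varphi\notin\mathsf K$. Build $N$ as in Step 2, with $\lambda$ in place of $\varphi^*$. As before, $\varphi\notin\operatorname{Log}N$, and any point $x$ of $N$ satisfying some $\Box^n\bot$ is short and satisfies $\lambda$.

   Let $\alpha$ be a $P$-instance of a member of $L$, and choose $\theta$ for $\alpha$ by $(*)$. Then $\Box^d\bot\to\theta$ is $\mathsf K$-equivalent to $\Box^d\bot\to\alpha\in L^\circ$, so it is a conjunct of $\lambda$. Hence $\theta$, and with it $\alpha$, is true at $x$. This shows that $L^\circ\subseteq\operatorname{Log}N$. Finally, $\operatorname{Log}N$ is the logic of the finite modal algebra of subsets of $N$ definable by $P$-formulas, and so also of its finite dual frame.

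3. A point of a finite frame satisfies some $\Box^n\bot$ exactly when it generates a cycle-free subframe. So the stated condition says that every finite frame for $L^\circ$ validates $L$. By item 2 this is equivalent to $L= L^\circ$, and item 1 applies. ∎

Section 4 of [T1] combines the decidability theorem with known results of Blok and Chagrov on degrees of incompleteness and undecidable axiomatization problems. Those applications are unchanged, and we do not reprove the results they cite.
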